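\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\End}{\on{End}}
\newcommand{\ev}{\on{ev}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gar}{\mathbb G_{a(r)}}
\newcommand{\la}{\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sthm}[thm]{Stability Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Frobenius kernels of symplectic and orthogonal groups in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology of the Frobenius kernels of the symplectic and special orthogonal groups of rank $n$ in degrees at most $n-2$, for every height and every characteristic. It has a good filtration whose multiplicities are given by a product formula. In odd characteristic it consists of functions on commuting nilpotent tuples. In the bad characteristic $2$ there are further classes, including classes of odd degree, which are square roots of such functions.
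\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} This article determines the cohomology of all Frobenius kernels of the symplectic and orthogonal groups, in a range of degrees which grows with the rank and depends neither on the characteristic nor on the height (Theorems \ref{t:main} and \ref{t:ring}).

\subsection{} Let $k$ be algebraically closed of characteristic $p>0$. Let $V$ have dimension $N\in\{2n,2n+1\}$, with $n\geq3$. We consider two cases.

In the \emph{symplectic case}, $V$ has a non-degenerate alternating form $B$ and $G=Sp(V)$. In the \emph{orthogonal case}, $V$ has a non-degenerate quadratic form $Q$ with polar form $B$, and $G=SO(V)$. (For $p=2$ and $N$ odd, non-degeneracy means that the radical of $B$ is a line on which $Q\neq0$.) Put $\sigma=-1$ in the first case and $\sigma=1$ in the second. We fix split $\mathbb F_p$-structures.

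Let $r\geq1$ and $q=p^r$. Let $G_r$ be the kernel of the Frobenius map $F^r:G\to G$, and let $M^{(r)}$ be the pull-back of a $G$-module $M$ along $F^r$. We define $G$-modules $H^m$ by
\[H^m(G_r,k)=(H^m)^{(r)}.\]

\subsection{} Computing the ring $H^*(G_r,k)$ for a reductive group is a long-standing problem; see the survey \cite{Be}. For $r=1$ and $p$ greater than the Coxeter number, it is the ring of functions on the nilpotent cone \cite{FP,AJ}. Partial results for $r=1$ and smaller $p$ are in \cite{BNPP}. For general $r$, Suslin, Friedlander and Bendel found its spectrum up to homeomorphism \cite{SFB,SFB2}, but this does not determine the individual groups.

Apart from $SL_2$ \cite{Ng}, the calculations known to us that are uniform in $r$ concern degree one \cite{BNP1}, degree two \cite{BNP2,Wr}, and, excluding small primes, degree three \cite{BNP3}. Donkin conjectured that the untwisted $G_r$-cohomology of a module with a good filtration again has a good filtration \cite{Do}. This is false for general coefficients \cite{vdK}. We prove it for trivial coefficients in our range.

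\subsection{} Define a series in $t$, with coefficients symmetric functions in $\xi_1,\xi_2,\ldots$, by
\[P=\Pi\cdot\prod_{w=1}^{q-1}\prod_{a<b}\frac1{1-t^{2w}\xi_a\xi_b}.\]
The factor $\Pi$ is
\[
\prod_{\substack{1\leq w<q\\ (-1)^w=\sigma}}\prod_a\frac1{1-t^{2w}\xi_a^2}\quad(p\text{ odd}),
\qquad\qquad
\prod_{w\in J}\prod_a\frac1{1-t^w\xi_a}\quad(p=2),
\]
where $J=\{1,\ldots,q-1\}$ in the symplectic case and $J=\{2,\ldots,q\}$ in the orthogonal case.

We write $\nabla(\la)$ and $\Delta(\la)$ for the induced and Weyl modules of $G$, and $s_\la$ for the Schur function.

\begin{thm}\label{t:main}
Let $m\leq n-2$. Then $H^m$ has a good filtration. Its sections are modules $\nabla(\la)$ for partitions $\la$ of size at most $m$, and the multiplicity of $\nabla(\la)$ is the coefficient of $t^ms_\la$ in $P$.
\end{thm}

For example, let $p=2$, $r\geq2$ and $n\geq5$. In the symplectic case the sections of $H^3$ are indexed by $(3),(2,1),(1,1,1),(2),(1,1),(1)$, each occurring once. In the orthogonal case $H^3=\nabla(1)$.

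\subsection{} To describe products, let $\cC$ be the set of tuples $x=(x_0,\ldots,x_{r-1})$ of commuting endomorphisms of $V$ with $x_l^p=0$, such that
\[\exp_x(s)=\prod_l\exp(s^{p^l}x_l)\qquad(s^q=0)\]
maps $\Gar$ into $G$. Unless $p=2$ and $G$ is orthogonal, this last condition just says that each $x_l$ lies in $\on{Lie}(G)$. For $0\leq w<q$ with base $p$ expansion $w=\sum w_lp^l$, we put $x^w=\prod x_l^{w_l}$.

Each $x\in\cC$ gives a ring homomorphism $\ev_x:H^*\to k$, recalled in Section \ref{ss:ev}. So cohomology classes give functions on $\cC$.

\begin{thm}\label{t:ring}
Let $m\leq n-2$. The map from $H^m$ to functions on $\cC$ is injective. Moreover:
\begin{enumerate}
\item For $p$ odd, its image is the degree $m$ part of the reduced coordinate ring $k[\cC]$, where the entries of $x_l$ have degree $2p^l$.
\item For $p=2$ and $G$ symplectic, its image is the degree $m$ part of the algebra generated by these entries and by the functions $x\mapsto\sqrt{B(v,x^wv)}$ of degree $w$, for $v\in V$ and $1\leq w<q$.
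\end{enumerate}
\end{thm}

\begin{rem}
We make no claim in degrees above $n-2$, or for spin and exceptional groups. For orthogonal groups in characteristic $2$ we do not give algebra generators.
\end{rem}

\subsection{} Our method is to probe $H^*$ by the functor
\[\Phi^i(M):=H^i(G,M^{(r)}).\]
We compute $\Phi$ on the polynomial functions of several vectors, pass to isotropic tuples of vectors, and extract $\Phi(\nabla(\la))$. The Lyndon--Hochschild--Serre spectral sequence then recovers $H^m$.

The first step has precedents. Touz\'e proved ``cohomological fundamental theorems'' for $GL_n$ using Troesch's resolutions \cite{To2,Tr}. For odd $p$ and large rank, the symplectic and orthogonal analogues are due to Touz\'e \cite{To1} for one vector and to Pham \cite{Ph} in general. Our Theorem \ref{t:stable} recovers these for odd $p$, by an argument that extends to $p=2$.

The proof of our Stability Theorem uses the de Rham complex in the manner of \cite{FLS,FS}; see \cite{DT} for related stable ranges. The treatment of isotropic tuples is an instance of Kempf's collapsing method \cite{K}.

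\subsection{} Section \ref{s:rep} collects the representation theory we need. Section \ref{s:classes} constructs cohomology classes and one-parameter subgroups which separate them. Section \ref{s:stable} formulates the Stability Theorem and carries out the computation in large rank. Section \ref{s:proof} proves the two theorems above. Section \ref{s:stability} proves the Stability Theorem.

\section{Good filtrations and isotropic tuples}\label{s:rep}

\subsection{} We use the following facts from \cite[II.2, II.4]{J}. Modules with a good filtration have no higher cohomology and are closed under tensor products. A finite-dimensional $M$ has a good filtration if and only if $\Ext^1_G(\Delta(\la),M)=0$ for all dominant $\la$. This $\Ext$ group vanishes unless $M$ has a dominant weight $\mu>\la$.

For a weight $\la\in\mathbb Z^n$, put $|\la|=\sum|\la_i|$. For dominant weights, $\la\leq\mu$ implies $|\la|\leq|\mu|$. A dominant weight with $|\la|<n$ is a partition, and then $\Delta(\la)=\nabla(\la)^*$.

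\begin{lem}\label{l:weights}
Every weight $\la$ of $H^m$ satisfies $|\la|\leq m$.
\end{lem}

\begin{proof}
Filter $k[G_r]$ by powers of its augmentation ideal. This bounds the weights of $H^m(G_r,k)$ by those for the $r$th Frobenius kernel of the vector group $\on{Lie}(G)$. By \cite[I.4.27]{J}, the cohomology of the latter is generated by classes of degree one and weight $p^j\alpha$ with $j<r$, and classes of degree two and weight $p^j\alpha$ with $j\leq r$. Here $\alpha$ is a root or zero, so $|\alpha|\leq2$. Hence a weight in degree $m$ has norm at most $qm$.
\end{proof}

\subsection{} Let $U$ be a vector space with basis $u_1,\ldots,u_\ell$. Put
\[R(U)=k[\Hom(U,V)]=S(U\otimes V^*).\]
We call its usual grading the \emph{polynomial degree}, and we denote points of $\Hom(U,V)$ by $v$.

Let $D(U)\subset R(U)$ be spanned by the functions $B(v(u),v(u'))$ and, in the orthogonal case, $Q(v(u))$. It is $\Lambda^2U$ in the symplectic case and the divided square $\Gamma^2U$ in the orthogonal case. Let $X$ be the zero scheme of $D(U)$. We write $\nabla_U(\la)$ and $\Delta_U(\la)$ for the induced and Weyl modules of $GL(U)$.

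\begin{prop}\label{p:X}
Let $\ell\leq n-2$. Then $X$ is a complete intersection. The degree $d$ part $k[X]_d$ has a $G\times GL(U)$-filtration with sections $\nabla(\la)\otimes\nabla_U(\la)$, one for each partition $\la$ of $d$ with at most $\ell$ parts.
\end{prop}

\begin{proof}
Let $v\in X$ be injective. Its image misses the radical of $B$, so every bilinear form on $U$ can be written as $B(v(-),v'(-))$. Hence the equations of $X$ have independent differentials at $v$.

The rank $j$ locus of $X$ has dimension $f(j)=j\ell+j(N-j)-\dim D(k^j)$. For $j\leq\ell$ we have $f(j)-f(j-1)\geq N-2\ell+1\geq3$. Therefore $X$ is a complete intersection which is regular in codimension one, and so is normal.

Let $Y$ be the partial flag variety of $\ell$-planes on which the form vanishes, and let $\cS$ be its tautological bundle. The total space of $\Hom(U,\cS)$ is proper and birational over $X$. Thus $k[X]=H^0(Y,S(U\otimes\cS^*))$. The Cauchy filtration of $S^d(U\otimes\cS^*)$ has sections $\nabla_U(\la)\otimes\nabla_{\cS^*}(\la)$. By Kempf vanishing and induction in stages, $\nabla_{\cS^*}(\la)$ has global sections $\nabla(\la)$ and no higher cohomology.
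\end{proof}

\begin{cor}\label{c:inv}
For every $U$, the $G$-module $R(U)$ has a good filtration. If $\dim U\leq N-1$, then $R(U)^G=S(D(U))$.
\end{cor}

\begin{proof}
For $\dim U=1$, the powers of the ideal of $X$ filter $R(U)$ by copies of $k[X]$. Tensor products give the first claim in general.

It follows that the dimensions of the invariants are determined by characters. So they agree with those in characteristic zero, where the second claim is classical. Finally, $S(D(U))\to R(U)$ is injective, because a general form on $U$ is pulled back from $V$.
\end{proof}

\section{Universal classes and one-parameter subgroups}\label{s:classes}

\subsection{}\label{ss:ev} Friedlander and Suslin \cite{FS} construct classes
\[e_l\in H^{2p^l}(GL(V),\End(V)^{(r)}),\qquad0\leq l<r.\]
They come from self-extensions of the $r$th Frobenius twist functor, and so are compatible with direct sums in $V$. On the Frobenius kernel, $e_l$ is a matrix of cohomology classes.

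We need the following form of \cite[Theorem 5.2]{SFB}. \emph{There is a ring homomorphism $H^*(\Gar,k)\to k$ whose composite with pull-back along $\exp_x$ takes $e_l$, suitably normalized, to the matrix of $q$th powers of the entries of $x_l$.}

The set $\cC$ is stable under taking $q$th roots of entries. For $x\in\cC$, we let $\ev_x:H^*\to k$ be the homomorphism attached to the tuple of $q$th roots. Thus $\ev_x(e_l)=x_l$. Restricting to $G_r$ also gives maps
\[\ev_x:\Phi^*(M)\to M\otimes H^*\to M,\]
which are natural in $M$ and multiplicative. In particular, a class in $\Phi^*(R(U))$ has a \emph{value} at each pair $(x,v)\in\cC\times\Hom(U,V)$.

\subsection{} For $0\leq w<q$, the product $\prod e_l^{w_l}$ and the form $B$ give classes
\[z_w(u,u')\in\Phi^{2w}(R(U))\quad\text{with value}\quad B(v(u),x^wv(u')),\]
bilinear in $u$ and $u'$. Since $\exp_x$ preserves $B$, each $x_l$ is skew-adjoint. Exchanging $u$ and $u'$ therefore multiplies the value by $\sigma(-1)^w$.

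For $p$ odd, we replace $z_w$ by its symmetric or antisymmetric part, according to this sign. This does not change its values. For $p=2$ and $w\in J$ with $w<q$, we put $\zeta_w(u)=z_w(u,u)$.

\subsection{} In the orthogonal case with $p=2$, we also need a class $\zeta_q(u)$ of degree $2q$ with value $Q(x_{r-1}v(u))$. Put $M=\End(V)^{(r)}$ and $e=e_{r-1}$, and work in the stable cohomology of $GL(V)$ as $\dim V\to\infty$. We have exact sequences
\[0\to\Gamma^2M\to M\otimes M\to\Lambda^2M\to0,\qquad 0\to\Lambda^2M\to M\otimes M\to S^2M\to0.\]

The cohomology of $S^2M$ is even. Indeed, by the Cauchy filtration this follows from the evenness of $\Ext^*(\Lambda^{2(r)},\Lambda^{2(r)})$ and $\Ext^*(\Gamma^{2(r)},S^{2(r)})$ for strict polynomial functors, proved in \cite{FFSS}. So $\Lambda^2M\to M\otimes M$ is injective on even cohomology.

The class $e\otimes e$ is invariant under exchanging the factors. Its image in the cohomology of $\Lambda^2M$ therefore vanishes, and it lifts to $\Gamma^2M$. We obtain $\zeta_q$ by applying to this lift the $G$-map
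\[\Gamma^2\End(V)\to S^2V^*,\qquad x\otimes x\mapsto Q\circ x.\]

All our classes are compatible with restriction to a non-degenerate subspace $V'\subset V$. For $\zeta_q$, note that the components involving $\Hom(V',V/V')$ vanish, since the center of $GL(V')$ acts non-trivially on their coefficient modules.

\subsection{} We call the following classes the \emph{coordinates}. Throughout, $0\leq w<q$ in $z_w$.
\begin{itemize}
\item For $p$ odd: the $z_w(u_a,u_b)$ with $a<b$, and the $z_w(u_a,u_a)$ with $(-1)^w=\sigma$.
\item For $p=2$: the $z_w(u_a,u_b)$ with $a<b$, the $\zeta_w(u_a)$ with $w\in J$, and, in the orthogonal case, the invariants $Q(u_a):=Q(v(u_a))$.
\end{itemize}
The coordinates of cohomological degree $0$ form a basis of $D(U)$. We assign \emph{cost} $2w+2$ to $z_w$, cost $2w$ to $\zeta_w$, and cost $2$ to $Q$.

\begin{lem}\label{l:blocks}
Let $S$ be a set of coordinates of total cost at most $2n$. Then there is a pair $(x,v)$ at which the members of $S$ take arbitrarily prescribed values and all other coordinates vanish.
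\end{lem}

\begin{proof}
Values are additive under orthogonal direct sums. So it suffices to treat a single coordinate, using a non-degenerate space of even dimension at most its cost. We take $v(u_c)=0$ for the indices $c$ not involved.

Let $E_w=k[x_0,\ldots,x_{r-1}]/(x_l^{w_l+1})$. It has dimension at most $w+1$. Let $\phi\in E_w^*$ be the coefficient of the top monomial $x^w$.

For $z_w$, use the hyperbolic space $E_w\oplus E_w^*$, with $x_l$ acting on $E_w^*$ by minus its transpose. Take $v(u_a)=c\cdot1$ and $v(u_b)=\phi$, or $v(u_a)=c\cdot1+\phi$ if $a=b$. The latter choice with $w=0$ also treats $Q(u_a)$.

For $\zeta_w$ in the symplectic case, use $E_w$ with the form $B(f,g)=\phi(fg)$, and take $v(u_a)=c\cdot1$. This form is non-degenerate. It is alternating because squares in $E_w$ are scalars and $w>0$.

It remains to treat $\zeta_w$ in the orthogonal case. For commuting, self-adjoint, square-zero $x_l$, put $\alpha_l(v)=B(v,x_lv)$ and $\beta_l(v)=Q(x_lv)$. These quadratic forms are additive. We claim that $x\in\cC$ provided that
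\begin{equation}\label{e:orth}
\alpha_0=0,\qquad\alpha_{l+1}=\beta_l\quad(0\leq l\leq r-2).
\end{equation}
Indeed, $\alpha_l$ vanishes on the image of every $x_j$, and by \eqref{e:orth} so does $\beta_l$. Hence, modulo $s^q$,
\[Q(\exp_x(s)v)=Q(v)+\sum_l\big(s^{2^l}\alpha_l(v)+s^{2^{l+1}}\beta_l(v)\big)=Q(v).\]

If $w$ is not a power of $2$, use $E_w$ and $B$ as in the symplectic case, with $Q$ vanishing on monomials. Then all $\alpha_l$ and $\beta_l$ vanish.

If $w=2^l$ with $1\leq l\leq r$, use a space with basis $f,f',g,g'$ whose only non-zero pairings are $B(f,f')=B(g,g')=1$. Put $Q(g')=1$ and $Q(f)=Q(f')=Q(g)=0$. Define
\[x_{l-1}f=g',\qquad x_{l-1}g=f',\qquad x_lf=f'\ \ (\text{if }l<r),\]
with all other actions on basis vectors zero. Then \eqref{e:orth} holds, and $v(u_a)=cf$ does the job.
\end{proof}

\section{Twisted invariants in large rank}\label{s:stable}

\subsection{} We now vary $N$ within its parity class, writing $V[N]$ and $G[N]$. For a tuple $\mu$, let $S^\mu=\bigotimes_iS^{\mu_i}$, and let $\ell(\mu)$ be the number of non-zero entries of $\mu$.

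\begin{sthm}\label{t:stability}
For every $r\geq0$, the restriction map
\[H^i\big(G[N+2],S^\mu(V[N+2]^*)^{(r)}\big)\to H^i\big(G[N],S^\mu(V[N]^*)^{(r)}\big)\]
is an isomorphism if $i+\ell(\mu)\leq N-2$.
\end{sthm}

The proof is deferred to Section \ref{s:stability}.

\subsection{} Let $\cA_r(U)$ be the degreewise limit over $N$ of the algebras $\Phi^*(R(U))$. It carries an action of $GL(U)$, which we do not twist. In cohomological degree $i$ and polynomial degree $d$, we have
\begin{equation}\label{e:range}
\cA_r(U)^i_d\xrightarrow{\ \sim\ }\Phi^i(R(U)_d)\qquad\text{if }i+d\leq N-2.
\end{equation}
The coordinates are elements of $\cA_r(U)$. By Lemma \ref{l:blocks}, they are algebraically independent.

\begin{thm}\label{t:stable}
The algebra $\cA_r(U)$ is a polynomial algebra.
\begin{enumerate}
\item For $p$ odd, the coordinates are free generators.
\item For $p=2$, there are classes $y_w(u)$ for $w\in J$, linear in $u$, of cohomological degree $w$ and polynomial degree $1$, with $y_w(u)^2=\zeta_w(u)$. Replacing each $\zeta_w(u_a)$ by $y_w(u_a)$ in the list of coordinates gives free generators. Each $z_w$ is symmetric, and $z_w(u,u)=0$ for $w\notin J$.
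\end{enumerate}
\end{thm}

We argue by induction on $r$, for all $U$ at once. The case $r=0$, where $J$ is empty, is Corollary \ref{c:inv}. The inductive step takes up Sections \ref{ss:troesch}--\ref{ss:finish}.

\subsection{}\label{ss:troesch} Let $L=k[\tau]/(\tau^p)$, graded by powers of $\tau$. For a vector space $W$, multiplication by $\tau$ extends to a derivation $\partial$ of $S(W\otimes L)$ with $\partial^p=0$. Troesch's theorem for one twist (\cite{Tr}; see \cite[Section 3]{To2}) says the following. \emph{The $p$th powers of elements of $S(W\otimes1)$ form a trivial $k[\partial]/(\partial^p)$-submodule $S(W^{(1)})$, and the quotient by it is free.}

A graded $k[\partial]/(\partial^p)$-module $T$ gives a complex
\[T^0\xrightarrow{\partial}T^1\xrightarrow{\partial^{p-1}}T^p\xrightarrow{\partial}T^{p+1}\to\cdots,\]
which is acyclic if $T$ is free and non-negatively graded. So $S(W\otimes L)$ gives a resolution of $S(W^{(1)})$.

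Take $W=U\otimes(V^*)^{(r-1)}$ and pass to cohomology. We get a spectral sequence converging to $\cA_r(U)$, whose first page is the complex attached to $(\cA_{r-1}(U\otimes L),\partial)$. Here $\partial$ is the derivation by which $\tau\in\mathfrak{gl}(U\otimes L)$ acts. The spectral sequence is equivariant for the diagonal torus of $GL(U)$, provided that we multiply the weights of $\cA_r(U)$ by $p$.

\subsection{} Suppose that $p$ is odd. By induction, $\cA_{r-1}(U\otimes L)$ is the symmetric algebra on the sum, over $0\leq w<q/p$, of the spaces $S^2(U\otimes L)$ or $\Lambda^2(U\otimes L)$, according to the sign $\sigma(-1)^w$. The $w$th space lies in cohomological degree $2w$.

These spaces are summands of $(U\otimes L)^{\otimes2}$, so they are free over $k[\partial]/(\partial^p)$. Characters show that $S^2L$ has one free generator in each even degree $j$ with $0\leq j<p$, and that $\Lambda^2L$ has one in each odd degree in this range. Thus the free generators of the $w$th space in $\tau$-degree $j$ have the character of $S^2U$ or $\Lambda^2U$, according to the sign $\sigma(-1)^{w+j}$.

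Now apply Troesch's theorem to the span of these generators. The second page has the character of the polynomial algebra on their $p$th powers. Such a power has total degree $2(pw+j)$, and $(-1)^{w+j}=(-1)^{pw+j}$. This is exactly the character of the polynomial algebra on the coordinates. Since that algebra embeds in $\cA_r(U)$, it is all of $\cA_r(U)$.

\subsection{} Suppose now that $p=2$. The resolution is then a commutative differential graded algebra, so the spectral sequence is multiplicative.

Write $u_a'=u_a\tau$, so that $\partial u_a=u_a'$. We sort the generators of $\cA_{r-1}(U\otimes L)$ into pairs $(f,\partial f)$ and unpaired cycles. In the following list, $z_w$, $y_w$ and $Q$ refer to height $r-1$.
\begin{itemize}
\item For $a<b$, the four generators $z_w$ involving both indices can be traded for two pairs, with $f=z_w(u_a,u_b)$ and $f=z_w(u_a,u_b')$.
\item Each $y_w(u_a)$ is paired with $y_w(u_a')$.
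\item Replace $z_w(u_a,u_a')$ by $\eta_{a,w}=z_w(u_a,u_a')+y_w(u_a)y_w(u_a')$, omitting the second term if there is no class $y_w$. This is a cycle, because $\partial z_w(u_a,u_a')=z_w(u_a',u_a')$.
\item In the orthogonal case, $Q(u_a)$ is paired with $\eta_{a,0}$, and $Q(u_a')$ is an unpaired cycle.
\end{itemize}

The cohomology of $k[f,\partial f]$ is $k[f^2]$. So $E_2$ is the polynomial algebra on the squares $f^2$ and the unpaired cycles. After halving weights, these are as follows.

The squares of the $z_w$ have weight $\xi_a\xi_b$ and total degrees $4w$ and $4w+2$, which run through $0,2,\ldots,2q-2$. The square $Q(u_a)^2$ has weight $\xi_a^2$ and degree $0$. The remaining generators $y_w(u_a)^2$, $\eta_{a,w}$ and $Q(u_a')$ have weight $\xi_a$ and total degrees $2w$, $2w+1$ and $2$. In both cases these last degrees run through $J$ exactly once.

Hence $E_2$ has the weights and degrees predicted by the theorem. In particular, its number $\nu$ of generators equals the number of coordinates.

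\subsection{} We claim that the spectral sequence degenerates at $E_2$. Otherwise, let $d_s$ be the first non-zero differential, and choose a homogeneous $f$ with $g=d_sf\neq0$.

The derivation $d_s$ is linear over the subring $C\subset E_2$ of squares. For every cycle $h$ we have $g^2h=d_s(fgh)$. Therefore $E_{s+1}$ is a finitely generated module over $C/(g^2)$, a ring of Krull dimension $\nu-1$. The part of $\cA_r(U)$ of polynomial degree at most $d$ then has dimension $O(d^{\nu-1})$. This contradicts the algebraic independence of the $\nu$ coordinates.

Thus $\cA_r(U)$ is a polynomial algebra on lifts of the generators of $E_2$.

\subsection{}\label{ss:finish} In particular, $\cA_r(U)$ is a domain, and it is algebraic over the subring generated by the coordinates. So every non-zero element has a non-zero multiple in that subring. By Lemma \ref{l:blocks}, an element whose values all vanish is therefore zero.

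We may now check identities on values. This shows that $z_w$ is symmetric, that $z_w(u,u)=0$ for $w\notin J$, and that $\zeta_w(u)$ is additive in $u$. For $w=1$ in the orthogonal case, we use that $B(v,x_0v)$ is the coefficient of $s$ in $Q(\exp_x(s)v)$.

The part of $\cA_r(U)$ of polynomial degree $1$ is the tensor product of $U$ with a space having a basis $y_w$, $w\in J$, where $y_w$ has degree $w$. Taking $\dim U=1$, we see that $\zeta_w(u)$ is a quadratic form in the $y_{w'}(u)$. Taking $\dim U=2$ and using additivity, we see that this form has no cross terms. For degree reasons it is a multiple of $y_w(u)^2$. The multiple is non-zero, so we may rescale $y_w$ to make it $1$.

The proposed generators are algebraically independent and have the right weights and degrees. So they generate, and Theorem \ref{t:stable} is proved.

\subsection{} Put $\cB=\cA_r(U)/D(U)\cA_r(U)$.

\begin{cor}\label{c:B}
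A basis of $D(U)$ is a regular sequence in $\cA_r(U)$. The $GL(U)$-module $\cB$ has a good filtration, and its graded character is $P(t;\xi_1,\ldots,\xi_\ell)$.
\end{cor}

\begin{proof}
Only the good filtration needs comment. For $p$ odd, $\cB$ is a tensor product of copies of $S(\Lambda^2U)$ and $S(S^2U)$. For $p=2$, filter $\cB$ by the number of factors $z_w$. The associated graded is a tensor product of copies of $S(\Lambda^2U)$ and $S(U)$. All these modules have good filtrations; for the plethysms, see \cite{Bo}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{} We return to a fixed $N$, and take $\dim U=n-2$.

\begin{lem}\label{l:koszul}
If $i+d\leq N-3$, then the natural map $\cB^i_d\to\Phi^i(k[X]_d)$ is an isomorphism.
\end{lem}

\begin{proof}
The Koszul resolution of $k[X]$ gives a spectral sequence
\[E_1^{-s,b}=\Lambda^sD(U)\otimes\Phi^b(R(U)_{d-2s})\Rightarrow\Phi^{b-s}(k[X]_d).\]
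A term $E_2^{-s,b}$ with $b-s\leq i$ is computed from terms of $E_1$ to which \eqref{e:range} applies. Indeed, for $s\geq1$ the most demanding of these requires $b+d-2s+2\leq N-2$, and for $s=0$ it requires $b+d\leq N-2$. Both inequalities hold.

So in total degrees at most $i$, the page $E_2$ is the Koszul homology of $\cA_r(U)$ with respect to $D(U)$. By Corollary \ref{c:B}, this is $\cB$, concentrated in $s=0$.
\end{proof}

\subsection{} Next we isolate a single induced module.

\begin{prop}\label{p:nabla}
Let $\la$ be a partition with $|\la|\leq n-2$, and let $i\leq n-1$.
\begin{enumerate}
\item We have $\Phi^i(\nabla(\la))=\Hom_{GL(U)}(\Delta_U(\la),\cB^i)$.
\item A class in $\Phi^i(\nabla(\la))$ killed by every $\ev_x$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Put $d=|\la|$, so that $i+d\leq2n-3\leq N-3$. We compute
\[H^i\big(G\times GL(U),\ \Delta_U(\la)^*\otimes k[X]_d^{(r)}\big)\]
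in two ways, where only the action of $G$ is twisted. Taking $GL(U)$-cohomology first gives $\Phi^i(\nabla(\la))$, by Proposition \ref{p:X}. Taking $G$-cohomology first gives the right hand side of (1), by Lemma \ref{l:koszul} and Corollary \ref{c:B}.

Evaluation on a highest weight vector of $\Delta_U(\la)$ embeds $\nabla(\la)$ in $k[X]$. By (1), it also embeds $\Phi^i(\nabla(\la))$ in $\cB^i$. So it suffices to show that a non-zero $f\in\cB^i$ has a non-zero value at some $(x,v)$ with $v\in X$.

Choose a monomial occurring in $f$. Its variables are among the $z_w$ with $w\geq1$, of degree $2w$, and the $y_w$, of degree $w$. The corresponding coordinates $z_w$ and $\zeta_w=y_w^2$ have costs $2w+2\leq4w$ and $2w$. So their total cost is at most $2i\leq2n$.

By Lemma \ref{l:blocks}, we can give these variables arbitrary values while all other coordinates vanish. In particular $v\in X$. The polynomial $f$ remains non-zero when the other variables are set to zero, which proves (2).
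\end{proof}

\subsection{} We now prove Theorem \ref{t:main} by induction on $m$. Assume that $H^b$ has a good filtration for all $b<m$.

Let $M$ have a good filtration, and consider the spectral sequence
\[E_2^{a,b}=H^a(G,M\otimes H^b)\Rightarrow\Phi^{a+b}(M).\]
Its terms with $a>0$ and $b<m$ vanish. Therefore
\begin{equation}\label{e:edge}
\Phi^m(M)\xrightarrow{\ \sim\ }(M\otimes H^m)^G,
\end{equation}
and we have an injection
\[H^1(G,M\otimes H^m)\hookrightarrow\ker\big(\Phi^{m+1}(M)\to M\otimes H^{m+1}\big).\]

Take $M=\nabla(\la)$ with $|\la|\leq m$. The kernel vanishes by Proposition \ref{p:nabla}(2), since every $\ev_x$ factors through restriction to $G_r$. Hence $\Ext^1_G(\Delta(\la),H^m)=0$. For dominant $\la$ with $|\la|>m$, this group vanishes by Lemma \ref{l:weights}. So $H^m$ has a good filtration, with sections indexed by partitions of size at most $m$.

The multiplicity of $\nabla(\la)$ is $\dim\Hom_G(\Delta(\la),H^m)$. By \eqref{e:edge} and Proposition \ref{p:nabla}(1), it equals the multiplicity of $\nabla_U(\la)$ in $\cB^m$. Corollary \ref{c:B} finishes the proof.

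\subsection{} We turn to Theorem \ref{t:ring}. The common kernel of the maps $\ev_x$ on $H^m$ is a $G$-submodule, because $\cC$ is stable under conjugation. If it is non-zero, it receives a non-zero map from some $\Delta(\la)$ with $|\la|\leq m$. By \eqref{e:edge}, this map is a non-zero class in $\Phi^m(\nabla(\la))$ killed by every $\ev_x$. That contradicts Proposition \ref{p:nabla}(2), so evaluation is injective.

\subsection{} Finally, suppose that $p$ is odd or that $G$ is symplectic. Let $I\subset H^*$ be the subalgebra generated by the entries of the $e_l$ and, if $p=2$, by the components of the restrictions of the $y_w$ to $G_r$. Its image under evaluation is the algebra described in Theorem \ref{t:ring}. So it remains to show that $I^m=H^m$.

In these cases $V\simeq V^*$, and the modules $\Lambda^aV$ are tilting \cite{AJ,Br}. For a partition $\la$ of $d\leq m$, the indecomposable tilting module of highest weight $\la$ is a summand of $\bigotimes_j\Lambda^{\la'_j}V$. Hence $\nabla(\la)$ is a quotient of $V^{\otimes d}$. Since $V^{\otimes d}$ is tilting, these surjections lift along a good filtration of $H^m$. Thus $H^m$ is the sum of the images of the $G$-maps $V^{\otimes d}\to H^m$ with $d\leq m$.

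By \eqref{e:edge}, such a map comes from a class in $\Phi^m((V^*)^{\otimes d})$. The module $(V^*)^{\otimes d}$ is a weight space of $R(U)_d$. By \eqref{e:range} and Theorem \ref{t:stable}, the class is a polynomial in the $z_w$ and, if $p=2$, the $y_w$. So the map takes values in $I^m$, as required.

\section{Proof of the Stability Theorem}\label{s:stability}

\subsection{} For a strict polynomial functor $F$, let $K(F)$ be the homotopy fiber of the restriction map between Hochschild complexes
\[C^*\big(G[N+2],F(V[N+2]^*)\big)\to C^*\big(G[N],F(V[N]^*)\big).\]
The functor $K$ is exact, and $K(F)$ lies in non-negative degrees. It suffices to prove that
\begin{equation}\label{e:K}
H^iK(S^{\mu(r)})=0\qquad\text{whenever }i+\ell(\mu)\leq N-1.
\end{equation}

For $r=0$, this follows from Corollary \ref{c:inv}, because $S^\mu(V^*)$ is a weight space of $R(k^{\ell(\mu)})$. We proceed by induction on $r$ and, for fixed $r$, by induction on $i$, for all $\mu$ at once.

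\subsection{} Put $\ell=\ell(\mu)$. For a variable vector space $W$, let $\Omega^\bullet$ be the part of multidegree $p\mu$ in the de Rham complex
\[S\big((W^{(r-1)})^{\oplus\ell}\big)\otimes\Lambda^\bullet\big((W^{(r-1)})^{\oplus\ell}\big).\]
By Cartier's isomorphism, its cohomology $\cH^j$ is the part of multidegree $\mu$ in
\[S\big((W^{(r)})^{\oplus\ell}\big)\otimes\Lambda^j\big((W^{(r)})^{\oplus\ell}\big).\]
In particular, $\cH^0=S^{\mu(r)}$.

The bar complex of the symmetric algebra gives a finite right resolution
\[0\to\Lambda^j\to(S^1)^{\otimes j}\to\cdots\to S^j\to0\]
by sums of functors $S^\rho$ with $\ell(\rho)\leq j$. Therefore $\Omega^j$ has a finite right resolution by sums of functors $S^{\rho(r-1)}$ with $\ell(\rho)\leq\ell+j$. Likewise, $\cH^j$ has one by sums of functors $S^{\rho(r)}$ with $\ell(\rho)\leq\ell+j$.

\subsection{} Suppose that $i+\ell\leq N-1$. Consider the exact sequence
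\[H^{i-1}K(\tau_{\geq1}\Omega^\bullet)\to H^iK(\cH^0)\to H^iK(\Omega^\bullet).\]

The right hand term is built from subquotients of groups $H^{i'}K(S^{\rho(r-1)})$ with $i'\leq i-j$ and $\ell(\rho)\leq\ell+j$, for some $j\geq0$. These vanish by induction on $r$.

The left hand term is built from subquotients of groups $H^{i'}K(S^{\rho(r)})$ with $i'\leq i-1-j$ and $\ell(\rho)\leq\ell+j$, for some $j\geq1$. These vanish by induction on $i$.

Hence the middle term vanishes. This proves \eqref{e:K}, and with it the Stability Theorem.

\end{document}
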